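\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Co}{{\rm(C$_\omega$)}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{On cores for L\'evy-driven stochastic differential equations and L\'evy-type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Behme and Lindner showed that the test functions form a core for the generator of a generalized Ornstein-Uhlenbeck process. We prove that the same holds for every L\'evy-driven equation with a locally Lipschitz coefficient of linear growth, as soon as its solution is a Feller process with the test functions in its domain. The dimension and the driving process are arbitrary, and neither ellipticity nor differentiability is needed. The result follows from uniqueness of signed measure solutions of the forward equation, which we establish for L\'evy-type operators whose characteristics satisfy a growth condition and have an Osgood modulus of continuity in a coupling sense. The test functions are then also a core in $L^p$ of every stationary law. Osgood's condition is exact: for every other modulus there is a Feller process which is the unique solution of its equation, but for which the test functions are not a core.
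\end{abstract}

\section{Introduction}

For a L\'evy process $L=(L_t)_{t\geq0}$ in $\RR^k$ and a coefficient $g:\RR^d\to\RR^{d\times k}$, the {\it L\'evy-driven stochastic differential equation} reads
\begin{equation}\label{sde}
X_t=x+\int_{(0,t]}g(X_{s-})\,dL_s,\qquad t\geq0.
\end{equation}
If $g$ is locally Lipschitz and of linear growth, its unique solution is a Markov process, and It\^o's formula yields an explicit expression $A$ for the generator on the space $C_c^\infty$ of test functions. The Feller property was proved by Schilling and Schnurr \cite{SS} for bounded $g$, and K\"uhn \cite{Ku} gave a criterion for unbounded $g$. The choice $g(x)=(x,1)$ leads to the generalized Ornstein-Uhlenbeck (GOU) processes, whose stationary laws are the exponential functionals of L\'evy processes. Behme and Lindner based their study of these laws on the generator, and they proved in \cite[Thm.~3.1]{BL} that $C_c^\infty$ is a {\it core}, i.e.\ that the generator is the closure of $A$.

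We ask whether this is a general fact about \eqref{sde}, and more generally about L\'evy-type operators. The core property says that the explicit formula describes the whole generator. It is the hypothesis of the approximation and product theorems of semigroup theory \cite[Sect.~1.6]{EK}, and it is assumed, for instance, in \cite{BoS}. By duality, it is a uniqueness statement for the forward equation $\partial_tm_t=A^*m_t$ in the class of finite {\it signed} measures.

The usual proofs need smooth solutions of the backward equation. In \cite{BL} these come from the affine dependence of a GOU process on its starting point. Elsewhere they come from ellipticity or from differentiable coefficients, see Ethier and Kurtz \cite[Ch.~8]{EK}, B\"ottcher et al.\ \cite[Ch.~3]{BSW} and Bogachev et al.\ \cite[Ch.~9]{BKRS}. Kolokoltsov \cite{Ko} constructed Feller semigroups from Lipschitz characteristics, but used additional differentiability to obtain a core. Uniqueness is available under weaker assumptions for probability solutions, through superposition or comparison principles \cite{CK,Fi,GMS,RXZ}, and for solutions with suitable densities \cite{LL}. These results do not cover signed measures. For first order operators, signed measures were treated by Ambrosio and Bernard \cite{AB}. To our knowledge, the core property has not been established even for degenerate diffusions with bounded Lipschitz coefficients.

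The following computation shows the difficulty, and also the way around it.

\begin{example}\label{ex-start}
Let $d=k=1$, let $L$ be a Brownian motion and let $g$ be bounded and Lipschitz. Mollify $g$ at scale $\eps$, so that $\|g-g_\eps\|\leq C\eps$, $\|g_\eps'\|\leq C$ and $\|g_\eps''\|\leq C/\eps$ in the supremum norm. The first two derivatives $J,\tilde J$ of the corresponding solution $X^\eps$ with respect to $x$ satisfy
$$dJ=g_\eps'(X^\eps)J\,dL,\qquad d\tilde J=\big(g_\eps'(X^\eps)\tilde J+g_\eps''(X^\eps)J^2\big)\,dL.$$
Hence $EJ_t^4\leq C$ and $E\tilde J_t^2\leq Ct/\eps^2$ for $t\leq1$, and $u_t(x)=Ef(X^\eps_t)$ satisfies
\begin{equation}\label{start}
\|\partial_tu_t-Au_t\|=\tfrac12\|(g_\eps^2-g^2)u_t''\|\leq C\big(\eps\|f''\|+\sqrt t\,\|f'\|\big).
\end{equation}
\end{example}

The bound in \eqref{start} does not tend to zero with $\eps$. However, what remains of it adds up to only $Ch^{3/2}\|f'\|$ over a time interval of length $h$, and it involves no second derivative of $f$. We can therefore smooth the approximate solution again after each such interval and start afresh.

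Section \ref{S2} introduces the operators to which we apply this idea. Their continuity is measured by coupling the L\'evy processes obtained by freezing the characteristics, so that no representation by a stochastic equation is required. Section \ref{S3} contains the main result, Theorem \ref{main}: under a local Osgood condition and a growth condition, signed solutions of the forward equation are unique. In Section \ref{S4} we deduce that the closure of $A$ generates a Feller semigroup whenever $A$ maps $C_c^\infty$ into $C_0$, and we answer the question for \eqref{sde} in Corollary \ref{cor-sde}. Section \ref{S5} treats stationary laws and cores in $L^p$. In Section \ref{S6} we show that the core property can fail for every modulus violating Osgood's condition, even when the equation has a unique flow.

\section{Background on L\'evy-type operators and notation}\label{S2}

We write $|\cdot|$ for the Euclidean norm of vectors and tensors, $\|f\|$ for the supremum norm and $D^kf$ for the tensor of $k$-th derivatives. The closed ball of radius $R$ around $0$ is $B_R$. Functions in $C_0$ are continuous and vanish at infinity, and functions in $C_b^k$ have bounded continuous derivatives of orders $0,\dots,k$. A finite signed measure $m$ has total variation norm $\|m\|$, and $\la m,f\ra=\int f\,dm$.

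For each $x\in\RR^d$ let $Z^x$ be a square integrable L\'evy process in $\RR^d$ with mean $b(x)=EZ_1^x$, Gaussian covariance matrix $a(x)$ and L\'evy measure $\nu(x,dz)$. Its generator is
\begin{align*}
A^xf(y)={}&b(x)\cdot Df(y)+\tfrac12\operatorname{tr}\big(a(x)D^2f(y)\big)\\
&+\int\big(f(y+z)-f(y)-z\cdot Df(y)\big)\,\nu(x,dz).
\end{align*}
Further, let $\beta(x,dz)$ be a Borel kernel with $\bar\beta:=\sup_x\beta(x,\RR^d)<\infty$. It describes the large jumps, and no moments or continuity are required of it. We consider the {\it L\'evy-type operator} $A=A_0+A_1$, where
$$A_0f(x)=A^xf(x),\qquad A_1f(x)=\int\big(f(x+z)-f(x)\big)\,\beta(x,dz).$$

A {\it modulus} is a continuous, concave and non-decreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(1)=1$. It is subadditive, and $\omega(r)/r$ is non-increasing. It is an {\it Osgood modulus} if
$$\int_0^1\frac{dr}{\omega(r)}=\infty.$$
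Examples are $r$ and $r\log(e/r)$ on $[0,1]$. We use the following conditions.

\begin{itemize}
\item[\Co] For each $R>0$ there is $K<\infty$ such that $E|Z_1^x|^2\leq K$ on $B_R$ and the following holds. For $x,y\in B_R$, $r=|x-y|$ and $t\in(0,1]$, there are random vectors $Z\overset d=Z^x_t$ and $Z'\overset d=Z^y_t$ with $Z-Z'=F+M$, where
$$E|F|\leq Kt\,\omega(r),\qquad EM=0,\qquad E|M|^2\leq Kt\,r\omega(r).$$
\item[(G)] There are $\phi_n\in C_c^\infty$ with $0\leq\phi_n\leq1$, $\phi_n\to1$ locally uniformly and
$$\gamma:=\sup_n\sup_x\,(A_0\phi_n(x))^+<\infty.$$
\end{itemize}

Condition (G) follows from {\it linear growth}, i.e.\ from $E|Z_1^x|^2\leq C(1+|x|^2)$. To see this, take $\phi_n=\phi(\cdot/n)$ with $\phi=1$ on $B_1$ and $\phi=0$ off $B_2$. For $|x|\leq4n$, Taylor's formula bounds $|A_0\phi_n(x)|$ uniformly. For $|x|>4n$ we have $0\leq A_0\phi_n(x)\leq\nu(x,\{|z|\geq|x|/2\})$, which is also bounded. In this case, moreover, $A\phi_n\to0$ boundedly and pointwise.

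\begin{example}\label{ex-classes}
(a) Write the process in \eqref{sde} as $L=L^0+L^1$, where $L^1$ is the sum of the jumps of size greater than one. The operator belonging to \eqref{sde} is obtained by taking $Z^x=g(x)L^0$, and for $\beta(x,\cdot)$ the image of the L\'evy measure of $L^1$ under $g(x)$. Condition \Co{} holds if $|g(x)-g(y)|^2\leq C_R\,r\omega(r)$ on every $B_R$. Linear growth of $g$ gives linear growth in the above sense.

(b) More generally, let $W$ be a Brownian motion, $N$ an independent Poisson random measure with intensity $dt\,n(dv)$, $\tilde N$ its compensated version, and
$$Z_t^x=t\,b_0(x)+\sigma(x)W_t+\int c_1(x,v)\,N_t(dv)+\int c_2(x,v)\,\tilde N_t(dv).$$
If $E|Z_1^x|^2$ is locally bounded, then \Co{} follows from
\begin{align*}
|b_0(x)-b_0(y)|+\int|c_1(x,v)-c_1(y,v)|\,n(dv)&\leq C_R\,\omega(r),\\
|\sigma(x)-\sigma(y)|^2+\int|c_2(x,v)-c_2(y,v)|^2\,n(dv)&\leq C_R\,r\omega(r).
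\end{align*}
These are conditions of the kind used for pathwise uniqueness by It\^o \cite{It}, Watanabe and Yamada \cite{WY} and Graham \cite{Gr}.

(c) The representation in (b) may depend on the pair $(x,y)$. Thus \Co{} with $\omega(r)=r$ also covers L\'evy measures which are Lipschitz in the quadratic Wasserstein distance, as in \cite{Ko}.
\end{example}

\begin{lemma}\label{basic}
Assume \Co, let $R,K,x,y,r,t,Z,Z'$ be as there, and let $f\in C_b^3$ and $z\in\RR^d$.
\begin{itemize}
\item[(a)] With $Y_\theta=Z'+\theta(Z-Z')$, $0\leq\theta\leq1$, we have
$$\Big|\frac d{d\theta}Ef(z+Y_\theta)\Big|\leq Kt\Big(\omega(r)\|Df\|+\sqrt{r\omega(r)}\,\|D^2f\|\Big).$$
\item[(b)] With a constant $C$ depending on $d$ and $K$ only,
$$\Big|\frac{Ef(z+Z_t^x)-f(z)}t-A^xf(z)\Big|\leq C\sqrt t\,\big(\|D^2f\|+\|D^3f\|\big).$$
\item[(c)] The function $A_0f$ is continuous. It is bounded and uniformly continuous if $K$ does not depend on $R$.
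\item[(d)] If also {\rm(G)} holds and $f$ is supported in $B_R$, then $\|A_0f\|\leq C_R(\|f\|+\|Df\|+\|D^2f\|)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $EM=0$, for every constant $c$ we have
\begin{equation}\label{deriv}
\frac d{d\theta}Ef(z+Y_\theta)=E\big[Df(z+Y_\theta)\cdot F\big]+E\big[(Df(z+Y_\theta)-c)\cdot M\big].
\end{equation}
As $E|Z|^2$, $E|Z'|^2$ and hence $E|Y_\theta|^2$ are at most $Kt$, the choice $c=Df(z)$ gives (a). Next, $\|A^xf\|\leq C(\|Df\|+\|D^2f\|)$, and $A^x$ commutes with differentiation. So $A^xf$ has Lipschitz constant at most $C(\|D^2f\|+\|D^3f\|)$, and Dynkin's formula gives (b). Integrating (a), dividing by $t$ and letting $t\to0$, we get
$$\|A^xf-A^yf\|\leq K\big(\omega(r)\|Df\|+\sqrt{r\omega(r)}\,\|D^2f\|\big),$$
and (c) follows. For (d), choose $n$ with $\phi_n\geq1/2$ on $B_R$. The estimate is clear on the support of $\phi_n$, and elsewhere $|A_0f|\leq2\|f\|A_0\phi_n\leq2\gamma\|f\|$.
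\end{proof}

Assume \Co{} and (G). A {\it solution of the forward equation} is a measurable family $(m_t)_{t\geq0}$ of finite signed measures on $\RR^d$ such that $t\mapsto\|m_t\|$ is locally bounded and
\begin{equation}\label{forward}
\la m_t,f\ra=\la m_0,f\ra+\int_0^t\la m_s,Af\ra\,ds,\qquad f\in C_c^\infty,\ t\geq0.
\end{equation}
Suppose that the functions $v_s$ are supported in a fixed ball and that $s\mapsto v_s$ is continuously differentiable in every $C_b^k$. Writing $v_{t_1}=v_s+\int_s^{t_1}\partial_rv_r\,dr$ and using Fubini's theorem and Lemma \ref{basic}(d), we obtain from \eqref{forward}
\begin{equation}\label{forward2}
\la m_{t_1},v_{t_1}\ra-\la m_{t_0},v_{t_0}\ra=\int_{t_0}^{t_1}\la m_s,\partial_sv_s+Av_s\ra\,ds.
\end{equation}

\section{Uniqueness for the forward equation}\label{S3}

\begin{theorem}\label{main}
Let $A$ satisfy \Co{} for an Osgood modulus $\omega$, and {\rm(G)}. Put $\lambda_0=2(\gamma+\bar\beta)$. Then every solution of the forward equation satisfies
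$$\|m_t\|\leq e^{\lambda_0t}\|m_0\|,\qquad t\geq0.$$
In particular, a solution is determined by its initial value.
\end{theorem}

The proof needs smooth approximate solutions of the backward equation, which we construct first. {\it Up to and including Proposition \ref{approx}, we assume \Co{} with $K$ independent of $R$.} Constants $C$ then depend on $d$ and $K$ only.

For $\eps\in(0,1]$ put $\ell=\omega(\eps)/\eps\geq1$, and call $\eps$ {\it admissible} if $\ell\leq\eps^{-1/5}$. Fix an admissible $\eps$ and set
\begin{equation}\label{scales}
\tau=\eps^6,\qquad \delta=\eps^{4/5},\qquad h=\eps^{3/5}.
\end{equation}
The characteristics will be smoothed at scale $\eps$ and the test functions at the larger scale $\delta$. The approximate solutions will be used for a time $h$, which is larger still.

The couplings in \Co{} need not be compatible with each other, so we interpolate only along the edges of a grid. Let $\GG\subset\RR^d$ be the union of the segments joining neighbouring points of $\eps\ZZ^d$. Parametrize each edge by $\theta\in[0,1]$, and let $dp$ be the measure $d\theta$ on each edge. For each edge choose a coupling as in \Co{} for its two endpoints and $t=\tau$. For the point $p$ with parameter $\theta$ on this edge, let $Y_p$ be the vector $Y_\theta$ of Lemma \ref{basic}(a). At a vertex $p$ we have $Y_p\overset d=Z_\tau^p$, whichever edge is used. Put
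$$w(x)=\prod_{i=1}^d\frac1{\cosh(x_i/\eps)},\qquad\rho(x,p)=\frac{w(x-p)}{\int_\GG w(x-q)\,dq}.$$
With $|x|_1=\sum_i|x_i|$, these weights satisfy
\begin{equation}\label{weights}
C^{-1}\leq\rho(x,p)\,e^{|x-p|_1/\eps}\leq C,\qquad|D_x^j\rho(x,p)|\leq C_j\,\eps^{-j}\rho(x,p).
\end{equation}
Define
$$Qf(x)=\int_\GG\rho(x,p)\,Ef(x+Y_p)\,dp,\qquad G=\frac{Q-I}\tau,\qquad S_t=e^{tG}.$$
Then $Q$ and $S_t$ are Markov operators, and $G$ is bounded on every $C_b^k$.

\begin{lemma}\label{poincare}
Let $\varphi$ be a bounded continuous function on $\GG$ with values in a Euclidean space, which has a continuous derivative $\varphi'=d\varphi/d\theta$ on each edge. Then for $j=1,2,3$ and $x\in\RR^d$,
$$\Big|\int_\GG D_x^j\rho(x,p)\otimes\varphi(p)\,dp\Big|\leq C\eps^{-j}\int_\GG\rho(x,q)\,|\varphi'(q)|\,dq.$$
\end{lemma}

\begin{proof}
Let $v$ be a vertex nearest to $x$. Since $\int D_x^j\rho(x,p)\,dp=0$, by \eqref{weights} the left hand side is at most
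$$C\eps^{-j}\int_\GG e^{-|p-v|_1/\eps}\,|\varphi(p)-\varphi(v)|\,dp.$$
There is a path in $\GG$ from $v$ to $p$ along which every coordinate is monotone. Each point $q$ on it satisfies $|p-v|_1=|p-q|_1+|q-v|_1$. Hence
$$e^{-|p-v|_1/\eps}\,|\varphi(p)-\varphi(v)|\leq\int_\GG e^{-|p-q|_1/\eps}\,e^{-|q-v|_1/\eps}\,|\varphi'(q)|\,dq.$$
Now integrate over $p$ and use \eqref{weights} again.
\end{proof}

The next lemma is a version of Bernstein's method, which Oleinik applied to degenerate diffusions (see \cite[Sect.~3.2]{SV}). For $n=2$ it says that regularity at a scale $\zeta\geq\eps$ survives for a time of order $(\eps/\zeta)^2/\ell$.

\begin{lemma}\label{bernstein}
There is a constant $\kappa=\kappa(d,K)>0$ with the following property. Let $n\in\{1,2,3\}$ and $\zeta\geq\eps$, and put
$$N(f)=\sum_{k=1}^n\zeta^{2k-2}|D^kf|^2,\qquad c=\kappa\,\ell\,(\zeta/\eps)^{2n-2}.$$
Then for all $f\in C_b^\infty$ and $t\geq0$,
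$$N(S_tf)\leq S_tN(f)+(e^{ct}-1)\,\|N(f)\|.$$
\end{lemma}

\begin{proof}
Put $s=\tau\ell\leq1$. For a tensor-valued function $\Psi$, let
$$\mathcal V(\Psi)(x)=Q|\Psi|^2(x)-|Q\Psi(x)|^2=\int_\GG\rho(x,p)\,E|\Psi(x+Y_p)-Q\Psi(x)|^2\,dp.$$
Fix $x$, let $\Psi$ have entries in $C_b^\infty$, and let $\varphi(p)=E\Psi(x+Y_p)$. We apply \eqref{deriv} with the constant $QD\Psi(x)$. Since $E|F|\leq K\eps s$ and $E|M|^2\leq K\eps^2s$ on each edge, this gives
$$|\varphi'(p)|\leq K\eps s\|D\Psi\|+\eps\sqrt{Ks}\,\big(E|D\Psi(x+Y_p)-QD\Psi(x)|^2\big)^{1/2}.$$
By Lemma \ref{poincare} and Jensen's inequality,
\begin{equation}\label{remainder}
\Big|\int_\GG D_x^j\rho(x,p)\otimes E\Psi(x+Y_p)\,dp\Big|\leq C\eps^{1-j}\Big(s\|D\Psi\|+\sqrt{s\,\mathcal V(D\Psi)(x)}\Big).
\end{equation}
By Leibniz's rule, $D^kQf-QD^kf$ is a sum of terms as on the left of \eqref{remainder}, with $1\leq j\leq k$ and $\Psi=D^{k-j}f$, up to permutations of indices. Write
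$$\bar N=\|N(f)\|^{1/2},\qquad V^2=\sum_{k=1}^n\zeta^{2k-2}\,\mathcal V(D^kf)(x),\qquad\alpha=(\zeta/\eps)^{n-1}\geq1.$$
Then $V\leq\bar N$, and at $x$ the vectors $(\zeta^{k-1}D^kQf)_{k\leq n}$ and $(\zeta^{k-1}QD^kf)_{k\leq n}$ differ in norm by at most $\Delta=C\alpha(s\bar N+\sqrt s\,V)$. The second vector has squared norm $QN(f)-V^2\leq\bar N^2$. Consequently,
$$N(Qf)\leq QN(f)-V^2+2\bar N\Delta+\Delta^2.$$
Here $2\bar N\Delta\leq V^2+C\alpha^2s\bar N^2$ and $\Delta^2\leq C\alpha^2s\bar N^2$. For a suitable $\kappa$ we conclude that
$$N(Qf)\leq QN(f)+c\tau\|N(f)\|.$$
Induction gives $N(Q^if)\leq Q^iN(f)+((1+c\tau)^i-1)\|N(f)\|$. Finally, $S_t$ is the average of $Q^i$ with respect to the Poisson law of mean $t/\tau$, and $N$ is convex.
\end{proof}

Fix a smooth probability density $\vartheta$ supported in $B_1$, and let $\vartheta_\delta=\delta^{-d}\vartheta(\cdot/\delta)$.

\begin{proposition}\label{approx}
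Let $f$ be bounded with Lipschitz constant at most $\Lambda$, and put $u_t=S_t(f*\vartheta_\delta)$. Then for $0\leq t\leq h$,
\begin{gather}
\|\partial_tu_t-A_0u_t\|\leq C\eps^{1/10}\Lambda,\label{residual}\\
\|Du_t\|\leq e^{\kappa\ell t}\Lambda,\qquad|Du_t|^2\leq S_t|Du_0|^2+C\eps^{2/5}\Lambda^2.\label{gradient}
\end{gather}
Moreover, for each fixed $\phi\in C_c^\infty$, as $\eps\to0$ through admissible values,
\begin{equation}\label{first-order}
\sup_{t\leq h}\|S_t\phi-\phi-tA_0\phi\|=o(h).
\end{equation}
\end{proposition}

\begin{proof}
Let $u\in C_b^3$, $x\in\RR^d$ and $p\in\GG$, and let $y$ be an endpoint of the edge of $p$. With $r=|x-p|+\eps$ we have $|x-y|\leq r$ and $\omega(r)\leq\ell r$. Comparing $Y_p$ with $Z_\tau^y$ and $Z_\tau^y$ with $Z_\tau^x$ by Lemma \ref{basic}(a), we find
$$|Eu(x+Y_p)-Eu(x+Z_\tau^x)|\leq C\tau r\big(\ell\|Du\|+\sqrt\ell\,\|D^2u\|\big).$$
Since $\int\rho(x,p)\,r\,dp\leq C\eps$, this and Lemma \ref{basic}(b) yield
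\begin{equation}\label{consistent}
\|Gu-A_0u\|\leq C\big(\eps\ell\|Du\|+\eps\sqrt\ell\,\|D^2u\|+\eps^3\|D^3u\|\big).
\end{equation}

We have $\|Du_0\|\leq\Lambda$ and $\|D^ku_0\|\leq C\Lambda\delta^{1-k}$ for $k=2,3$. Further, $\ell h\leq\eps^{2/5}$ and $\ell h(\delta/\eps)^2\leq1$. Lemma \ref{bernstein} with $n=1$ gives \eqref{gradient}. With $(n,\zeta)=(2,\delta)$ and $(n,\zeta)=(3,\eps)$ it gives
$$\|D^2u_t\|\leq C\Lambda/\delta,\qquad\|D^3u_t\|\leq C\Lambda/\eps^2,\qquad t\leq h.$$
As $\partial_tu_t=Gu_t$ and $\eps\sqrt\ell/\delta\leq\eps^{1/10}$, estimate \eqref{residual} follows from \eqref{consistent}.

By \eqref{consistent}, $\|Gu-A_0u\|\to0$ for each fixed $u\in C_b^3$. In particular $\sup_{t\leq h}\|S_tu-u\|\leq h\|Gu\|\to0$. By approximation, $\sup_{t\leq h}\|S_tu-u\|\to0$ for every bounded uniformly continuous $u$, and hence for $u=A_0\phi$ by Lemma \ref{basic}(c). Now \eqref{first-order} follows from $S_t\phi-\phi=\int_0^tS_sG\phi\,ds$.
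\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $T>0$, let $\bar m=\sup_{t\leq T}\|m_t\|$, and let $\phi$ be one of the functions $\phi_n$ in (G). We transport a test function backwards from time $T$ to time $0$. As stopping times are not available for signed solutions, we localize by keeping the test function between $-\phi$ and $\phi$.

(i) Let $\phi$ be supported in $B_R$. For $i=1,2,3$ choose a smooth function $0\leq\chi_i\leq1$ which equals $1$ on $B_{R+i}$ and vanishes off $B_{R+i+1}$. Let $\pi$ be the nearest point projection onto $B_{R+4}$. The family $(Z^{\pi(x)})_{x\in\RR^d}$ satisfies \Co{} with a single constant $K$. Denote its operator by $\tilde A_0$, so that $\tilde A_0u=A_0u$ on $B_{R+4}$, and let $S_t$ and $\kappa$ belong to this family. From now on, constants may depend on $\phi$.

Let $\eps_j=2^{-j}$, and let $\ell_j,h_j$ be the corresponding values of $\ell,h$. Since $\int_{\eps_j}^{2\eps_j}dr/\omega(r)\leq1/\ell_j$, Osgood's condition gives $\sum_j1/\ell_j=\infty$. If $\eps_j$ is not admissible, then $1/\ell_j<2^{-j/5}$. Hence
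\begin{equation}\label{osgood}
\sum_{j:\ \eps_j\text{ admissible}}\frac1{\ell_j}=\infty.
\end{equation}

(ii) Let $\mathcal F(\Lambda)$ be the set of functions $f$ with $|f|\leq\phi$ and Lipschitz constant at most $\Lambda$. Let $\eps$ be admissible, and let
$$\|D\phi\|\leq\Lambda\leq\eps^{-1/20},\qquad f\in\mathcal F(\Lambda),\qquad 0<s\leq h,\qquad s\leq t\leq T.$$
We claim that there is $f^*\in\mathcal F(e^{\kappa\ell s}\Lambda)$ with
\begin{equation}\label{step}
|\la m_t,f\ra-\la m_{t-s},f^*\ra|\leq(\lambda_0+o(1))\,h\,\bar m.
\end{equation}
Here and below, $o(\cdot)$ refers to $\eps\to0$ and is uniform in $\Lambda,f,s,t$ and the space variable.

Let $u_r=S_r(f*\vartheta_\delta)$ for $0\leq r\leq h$. Then $\|u_r\|\leq1$, the function $u_0$ is supported in $B_{R+1}$, and
\begin{equation}\label{moll}
\|u_0-f\|\leq\Lambda\delta\leq\eps^{3/4}=o(h).
\end{equation}
By positivity of $S_r$ and \eqref{first-order},
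\begin{equation}\label{obstacle}
|u_r|\leq S_r\phi+o(h)\leq\phi+r\tilde A_0\phi+o(h).
\end{equation}
Define $f^*=\max\{-\phi,\min\{u_s,\phi\}\}$. By \eqref{gradient}, $f^*\in\mathcal F(e^{\kappa\ell s}\Lambda)$. As $\tilde A_0\phi\leq\gamma$ on $B_{R+4}$, estimate \eqref{obstacle} shows that
\begin{equation}\label{trunc}
|\chi_3u_s-f^*|=\chi_3\,(|u_s|-\phi)^+\leq\gamma h+o(h).
\end{equation}

(iii) We next bound the commutator $\mathcal Ku=A_0(\chi_3u)-\chi_3A_0u$. For $x\in B_{R+4}$,
\begin{align*}
\mathcal Ku(x)={}&u(x)A_0\chi_3(x)+D\chi_3(x)\cdot a(x)Du(x)\\
&+\int\big(\chi_3(x+z)-\chi_3(x)\big)\big(u(x+z)-u(x)\big)\,\nu(x,dz),
\end{align*}
while $|\mathcal Ku|\leq\|u\|A_0\chi_3$ off $B_{R+4}$. By Lemma \ref{basic}(d), therefore,
\begin{equation}\label{comm}
\|\mathcal Ku\|\leq C(\|u\|+\|Du\|).
\end{equation}
Off $B_{R+2}$ we have $u_r=o(1)$ by \eqref{obstacle}. Since $|Du_0|^2\leq\Lambda^2\chi_1$, estimates \eqref{gradient} and \eqref{first-order} show that on the same set
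$$|Du_r|^2\leq\Lambda^2\big(S_r\chi_1+C\eps^{2/5}\big)\leq C\Lambda^2\big(h+\eps^{2/5}\big)=o(1).$$
Hence $\mathcal K((1-\chi_2)u_r)=o(1)$ by \eqref{comm}.

The remaining part is $\mathcal K(\chi_2u_r)=(1-\chi_3)A_0(\chi_2u_r)$, which vanishes on $B_{R+3}$. At a point $x\notin B_{R+3}$, the operator $A_0$ acts on functions supported in $B_{R+3}$ by integration against a positive measure. Since $|\chi_2u_r|\leq\phi+o(1)\chi_2$ by \eqref{obstacle}, at such a point
$$|A_0(\chi_2u_r)(x)|\leq A_0\phi(x)+o(1)A_0\chi_2(x)\leq\gamma+o(1).$$
Altogether, $\|\mathcal Ku_r\|\leq\gamma+o(1)$.

(iv) Put $v_r=\chi_3u_{t-r}$ for $t-s\leq r\leq t$. Then
$$\partial_rv_r+Av_r=\chi_3\,(\tilde A_0-G)u_{t-r}+\mathcal Ku_{t-r}+A_1v_r.$$
The first term on the right is $O(\eps^{1/20})$ by \eqref{residual}, and the last is at most $2\bar\beta$ in absolute value. So \eqref{forward2} and (iii) give
$$|\la m_t,u_0\ra-\la m_{t-s},\chi_3u_s\ra|\leq(\gamma+2\bar\beta+o(1))\,h\,\bar m.$$
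Together with \eqref{moll} and \eqref{trunc}, this proves \eqref{step}.

(v) Let $f\in\mathcal F(\Lambda_0)$ with $\Lambda_0\geq\|D\phi\|$, and let $j_0$ be so large that $\Lambda_0\leq2^{(j_0-1)/20}$. Starting from $f$ at time $T$, we apply \eqref{step} repeatedly, and we decrease $\eps$ as the Lipschitz constant grows. More precisely, we run through the $j\geq j_0$ with admissible $\eps_j$ in increasing order. At stage $j$ we take $\eps=\eps_j$ and make
$$n_j=\Big\lfloor\frac{\log2}{20\,\kappa\,\ell_jh_j}\Big\rfloor$$
steps of length $h_j$. Each stage multiplies $\Lambda$ by at most $2^{1/20}$. Thus $\Lambda\leq2^{j/20}=\eps_j^{-1/20}$ throughout stage $j$, as required in (ii).

Since $\ell_jh_j\leq\eps_j^{2/5}$, stage $j$ lasts at least $(\log2)/(40\kappa\ell_j)$ when $j$ is large. By \eqref{osgood}, time $0$ is reached after finitely many steps, of which the last may have to be shortened. Summing \eqref{step} gives
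$$|\la m_T,f\ra|\leq\|m_0\|+(\lambda_0+o(1))(T+h_{j_0})\,\bar m,\qquad j_0\to\infty.$$
Let $j_0\to\infty$ and take the supremum over all Lipschitz $f$ with $|f|\leq\phi$. This yields $\int\phi\,d|m_T|\leq\|m_0\|+\lambda_0T\bar m$. As $\phi=\phi_n\to1$, the same bound holds for $\|m_T\|$, and likewise for $\|m_t\|$ with $t\leq T$. Therefore $\bar m\leq\|m_0\|/(1-\lambda_0T)$ whenever $\lambda_0T<1$. Applying this on $i$ consecutive intervals of length $t/i$ and letting $i\to\infty$ completes the proof.
\end{proof}

\begin{remark}
For first order operators, uniqueness of signed solutions under Osgood's condition is the theorem of Ambrosio and Bernard \cite{AB}, who also allow dependence on time. Their proof decomposes a current into curves. The device in step (v) of accepting a loss of regularity over time is familiar from the work of Bahouri and Chemin \cite{BC} on log-Lipschitz transport equations.
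\end{remark}

\section{Cores}\label{S4}

By a {\it Feller semigroup} we mean a strongly continuous semigroup of positive contractions on $C_0$. If its generator is to extend $A$, then $A$ has to map $C_c^\infty$ into $C_0$. Under our conditions nothing more is needed.

\begin{theorem}\label{core}
Let $A$ satisfy \Co{} for an Osgood modulus $\omega$, and {\rm(G)}.
\begin{itemize}
\item[(a)] If $\lambda>\lambda_0$ and a finite signed measure $m$ satisfies $\la m,\lambda f-Af\ra=0$ for all $f\in C_c^\infty$, then $m=0$.
\item[(b)] If $A(C_c^\infty)\subset C_0$, then the closure of $(A,C_c^\infty)$ generates a Feller semigroup $(T_t)_{t\geq0}$. No other strongly continuous semigroup on $C_0$ has a generator extending $A$. In the case of linear growth, $(T_t)_{t\geq0}$ is conservative.
\end{itemize}
\end{theorem}

\begin{proof}
In (a), the family $m_t=e^{\lambda t}m$ solves the forward equation, so $m=0$ by Theorem \ref{main}. In (b), it follows from (a) and the Hahn-Banach theorem that $(\lambda-A)C_c^\infty$ is dense in $C_0$. Since $A$ satisfies the positive maximum principle, its closure generates a Feller semigroup by \cite[Thm.~4.2.2]{EK}. A generator has no proper extension which is again a generator, and this gives uniqueness. Under linear growth, $A\phi_n\to0$ boundedly and pointwise, whence $T_t\phi_n=\phi_n+\int_0^tT_sA\phi_n\,ds\to1$.
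\end{proof}

We can now answer the question of the introduction. The equivalence of (i) and (ii) below is due to K\"uhn \cite{Ku}; the new assertion is (iii).

\begin{corollary}\label{cor-sde}
Let $L$ be any L\'evy process, with L\'evy measure $\nu_L$, and let $g$ be locally Lipschitz and of linear growth. For the solution $X$ of \eqref{sde}, the following are equivalent.
\begin{itemize}
\item[(i)] $\nu_L(\{z:|x+g(x)z|\leq r\})\to0$ as $|x|\to\infty$, for every $r>0$.
\item[(ii)] $X$ is a Feller process and the domain of its generator contains $C_c^\infty$.
\item[(iii)] $X$ is a Feller process and $C_c^\infty$ is a core for its generator.
\end{itemize}
In particular, {\rm(iii)} holds whenever $g$ is bounded.
\end{corollary}

\begin{proof}
Let $A$ be as in Example \ref{ex-classes}(a), with $\omega(r)=r$. For $f\in C_c^\infty$, the function $Af$ is bounded and continuous, and off the support of $f$ it equals $\int f(x+g(x)z)\,\nu_L(dz)$. Hence (i) is equivalent to $A(C_c^\infty)\subset C_0$. By It\^o's formula, the laws of $X_t$ solve the forward equation with initial value $\delta_x$. Under (i), so do the kernels of the semigroup in Theorem \ref{core}. The two solutions agree by Theorem \ref{main}, which proves (iii). Clearly (iii) implies (ii). Under (ii), equation \eqref{forward} shows that the generator equals $A$ on $C_c^\infty$, and (i) follows.
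\end{proof}

The same proof applies to every Markov family of weak solutions of \eqref{sde} if $g$ has linear growth and local modulus of continuity $C_R\sqrt{r\omega(r)}$, with $\omega$ an Osgood modulus.

\begin{example}
The multivariate GOU processes of \cite{BL2} solve $dV_t=dU_t\,V_{t-}+dL_t$, where $(U,L)$ is a L\'evy process in $\RR^{d\times d}\times\RR^d$. Suppose that $I+u$ is invertible for almost every $(u,l)$ with respect to its L\'evy measure. For each such pair, $|(I+u)x+l|\to\infty$ as $|x|\to\infty$, and the convergence is uniform on $\{|u|\leq1/2,\ |l|\leq1\}$. Dominated convergence gives (i), so $V$ is a Feller process with core $C_c^\infty$. For $d=1$ we recover the Feller property and the core in \cite[Thm.~3.1]{BL}.
\end{example}

\begin{remark}
The operators of linear growth which satisfy \Co{} for a given Osgood modulus and map $C_c^\infty$ into $C_0$ form a convex cone, as one sees by adding independent couplings. By Theorem \ref{core}, any two of them and their sum have the common core $C_c^\infty$. So Trotter's product formula holds for their semigroups. Likewise, if the generators of arbitrary Feller semigroups converge in $C_0$ to such an operator on each test function, then the semigroups converge strongly. See \cite[Sect.~1.6]{EK} for both statements.
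\end{remark}

\section{Stationary distributions}\label{S5}

The relations for exponential functionals in \cite[Sect.~4]{BL} are derived from the identity
\begin{equation}\label{inv}
\int Af\,d\mu=0\qquad\text{for all }f\in C_c^\infty,
\end{equation}
which Behme and Schnurr \cite{BS} studied for more general processes. The next result needs neither the Feller property nor a density of $\mu$. Part (a) could also be obtained from Echeverr\'ia's theorem \cite[Thm.~4.9.17]{EK} where that applies and the martingale problem is known to be well posed. Part (b), known as $L^p$-uniqueness \cite{Eb}, concerns signed measures in an essential way.

\begin{theorem}\label{stationary}
Let $A$ satisfy \Co{} for an Osgood modulus $\omega$, and {\rm(G)}. Let $\mu$ be a probability measure on $\RR^d$.
\begin{itemize}
\item[(a)] Let $(P_t)_{t\geq0}$ be a measurable transition function such that $P_t(x,\cdot)$ solves the forward equation with initial value $\delta_x$ for each $x$. Then $\mu$ is invariant if and only if \eqref{inv} holds.
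\item[(b)] If \eqref{inv} holds and $1\leq p<\infty$, then $(A,C_c^\infty)$ defines a closable operator in $L^p(\mu)$, whose closure generates a strongly continuous contraction semigroup. If this operator is symmetric in $L^2(\mu)$, it is essentially self-adjoint.
\end{itemize}
\end{theorem}

\begin{proof}
The family $(\mu P_t)_{t\geq0}$ solves the forward equation. The constant family $m_t=\mu$ does so if and only if \eqref{inv} holds. Thus (a) follows from Theorem \ref{main}.

For (b), let $\Psi$ be smooth and convex with $\Psi(0)=0$, and let $f\in C_c^\infty$ and $\alpha>0$. Then $\Psi(f)\in C_c^\infty$ and $A\Psi(f)\geq\Psi'(f)Af$, so that
$$\Psi(f-\alpha Af)\geq\Psi(f)-\alpha\Psi'(f)Af\geq\Psi(f)-\alpha A\Psi(f).$$
Integrate with respect to $\mu$, take $\Psi(y)=(y^2+\sigma)^{p/2}-\sigma^{p/2}$ and let $\sigma\downarrow0$. We obtain $\|f-\alpha Af\|_{L^p(\mu)}\geq\|f\|_{L^p(\mu)}$. Hence the graph of $A$ is a densely defined dissipative linear relation in $L^p(\mu)$, and its closure is single-valued by \cite[Lem.~1.4.2]{EK}. Let $\lambda>\lambda_0$, and let $\varphi$ in the dual space $L^{p'}(\mu)\subset L^1(\mu)$ annihilate $(\lambda-A)C_c^\infty$. Then $\varphi\mu=0$ by Theorem \ref{core}(a). So the range of $\lambda-A$ is dense, and \cite[Thm.~1.2.12]{EK} applies. Finally, a non-positive symmetric operator for which $\lambda-A$ has dense range is essentially self-adjoint.
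\end{proof}

\section{Optimality}\label{S6}

Without Osgood's condition an equation can have several solutions. One might expect this to be the only obstruction to the core property, but it is not. Bounded vector fields with a unique flow and non-unique signed solutions were found by Bonicatto and Gusev \cite{BG}. We show that the phenomenon occurs for Feller processes with any prescribed non-Osgood modulus.

\begin{theorem}\label{sharp}
Let $\omega$ be a modulus with $\int_0^1dr/\omega(r)<\infty$. Then there is a compactly supported $b:\RR^2\to\RR$ with $|b(p)-b(p')|\leq C\omega(|p-p'|)$ such that the following hold.
\begin{itemize}
\item[(a)] Exactly one maximal integral curve of the vector field $(1,b)$ passes through each point. These curves form a flow of homeomorphisms of $\RR^2$, and the flow is a Feller process.
\item[(b)] The generator of this process extends $A=\partial_s+b(s,x)\partial_x$ on $C_c^\infty$, but $C_c^\infty$ is not a core.
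\end{itemize}
\end{theorem}

This operator belongs to \eqref{sde} with $L_t=t$. It satisfies \Co{} and has bounded coefficients.

\begin{proof}
(i) Consider the closed triadic intervals $I\subset[0,1]$, where those of generation $j\geq0$ have length $3^{-j}$. We write $cI$ for the concentric interval of $c$ times the length. To each $I$ of generation $j$ we assign a closed time interval $J_I$ of length $10^{-j}$, starting with $J_{[0,1]}=[0,1]$. If $I_1,I_2,I_3$ are the children of $I$ from left to right, we place $3J_{I_1},3J_{I_2},3J_{I_3}$ disjointly in the interior of $J_I$, in such a way that
\begin{equation}\label{order}
J_{I_2}\text{ precedes both }J_{I_1}\text{ and }J_{I_3}.
\end{equation}
Note that $4I_i\subset2I$. By the assumption on $\omega$ we can choose $\delta_j>0$ with
$$\delta_{j+1}\leq\delta_j/10,\qquad\omega(\delta_j)\leq10^{-j-1},\qquad\int_0^{\delta_j}\frac{dr}{\omega(r)}\leq10^{-j-2}.$$

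We construct continuous functions $b^j$, Lipschitz in $x$, starting with $b^0=0$. Let $s\mapsto\Phi_s^j(y)$ be the solution of $\dot x=b^j(s,x)$ with value $\delta_0y$ at $s=0$. The following will hold for each $I$ of generation $j$: for $s\in J_I$ we have $b^j(s,\cdot)=0$, and $\Phi^j_s$ is affine on $2I$ and maps $I$ onto an interval of length $\delta_j$.

Let $I$ have generation $j\geq1$. For $s\in3J_I$, the map $\Phi_s^{j-1}$ does not depend on $s$ and is affine on $4I$. It sends $2I$ onto an interval of half-length $\delta_{j-1}/3$, with centre $x_I$, say. On the first third of $3J_I$ let $w$ solve $\dot w=-q(s)\omega(w)$ with initial value $\delta_{j-1}/3$. Here $q$ is the symmetric tent function on this third with integral $\int_{\delta_j}^{\delta_{j-1}/3}dr/\omega(r)\leq10^{-j-1}$. Thus $0\leq q\leq1$, $|\dot q|\leq10^j$, and $w$ decreases to $\delta_j$. Let $\psi$ be the odd function with $\psi(x)=\min\{x,(2-x)^+\}$ for $x\geq0$. On the first third of $3J_I$ put
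$$b_I(s,x)=-q(s)\,\omega(w(s))\,\psi\Big(\frac{x-x_I}{w(s)}\Big).$$
Extend $b_I$ to the last third so that it is odd in $s$ about the midpoint of $J_I$, and by zero elsewhere. This field moves only the image of $4I$. During the first third it contracts the image of $2I$ affinely to half-length $\delta_j$, and during the last third it retraces this motion. Hence $b^j=b^{j-1}+\sum_Ib_I$, summed over generation $j$, has the required properties.

(ii) The function $\Psi(w,x)=\omega(w)\psi(x/w)$ satisfies
$$|\Psi(w,x)-\Psi(w',x')|\leq5\omega(r),\qquad r=|w-w'|+|x-x'|.$$
Indeed, let $w\geq w'$. If $r\geq w/2$, the left hand side is at most $2\omega(w)\leq4\omega(r)$. Otherwise it is at most $\omega(r)+4\omega(w)r/w\leq5\omega(r)$. Since $|\dot w|\leq1$ and $|\dot q|\,\omega(\delta_{j-1})\leq1$, all the $b_I$ have a common modulus of continuity $C\omega$. Their supports are disjoint and $\|b_I\|\leq10^{-j}$. Therefore $b^j$ converges uniformly to a compactly supported function $b$ with modulus of continuity $2C\omega$.

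The maps $\Phi_s^j$ and $\Phi_s^{j-1}$ differ only if $s\in3J_I$ for some $I$ of generation $j$. In that case they differ only on $4I$, which both send onto the same interval of length $4\delta_{j-1}/3$. So these maps and their inverses converge uniformly. With $\Phi=\lim_j\Phi^j$, the map $H(s,y)=(s,\Phi_s(y))$ is a homeomorphism of $\RR^2$, and each curve $s\mapsto\Phi_s(y)$ solves $\dot x=b(s,x)$.

(iii) We show that there are no other solutions. Let $x(s)$ be a solution on some interval and put $y(s)=\Phi_s^{-1}(x(s))$. Let
$$\mathcal E=\bigcap_{j\geq0}\ \bigcup_{I\text{ of generation }j}J_I\times I.$$
The function $b_I$ is supported in $H(3J_I\times4I)$, and these sets accumulate only at $H(\mathcal E)$. Hence $b$ is locally Lipschitz in $x$ off $H(\mathcal E)$, and $y$ is constant near each $s$ with $(s,y(s))\notin\mathcal E$. The values taken by $y$ at such times form a countable set $\mathcal C$.

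Suppose that $y$ is not constant. Its range is an interval contained in $[0,1]\cup\mathcal C$, so it contains some triadic interval $I$. Choose $y_i\notin\mathcal C$ in the interior of the child $I_i$ for $i=1,2,3$. By the intermediate value theorem there are times $s_i$ with $y(s_i)=y_i$ and with $s_2$ between $s_1$ and $s_3$. As $y_i\notin\mathcal C$, we have $(s_i,y_i)\in\mathcal E$, and therefore $s_i\in J_{I_i}$. This contradicts \eqref{order}.

The flow is thus $H(s,y)\mapsto H(s+t,y)$. Since it has bounded speed and $b$ is continuous, it defines a Feller semigroup whose generator $A'$ extends $A$.

(iv) For $I=[y_0,y_1]$ of generation $j$, let $s_I=\min J_I$ and
$$\Delta_If=f(H(s_I,y_1))-f(H(s_I,y_0)).$$
Let $\|\cdot\|_*$ be the supremum over $[0,1]\times\RR$. For $f\in C_c^\infty$ we have $\partial_s(f\circ H)=(Af)\circ H$. Moving the endpoints of each child of $I$ from time $s_I$ to time $s_{I_i}$ gives
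$$\Big|\Delta_If-\sum_{i=1}^3\Delta_{I_i}f\Big|\leq6\cdot10^{-j}\,\|Af\|_*.$$
Also $|\Delta_If|\leq\delta_j\|Df\|$, and $3^j\delta_j\to0$. Summing over the generations, we obtain
\begin{equation}\label{zigzag}
|\Delta_{[0,1]}f|\leq6\sum_{j\geq0}(3/10)^j\,\|Af\|_*\leq9\,\|Af\|_*.
\end{equation}
If $C_c^\infty$ were a core, \eqref{zigzag} would hold with $A'$ in place of $A$ on the whole domain of $A'$. Now define $f$ by $f(H(s,y))=\chi(s)\varphi(y)$, where $\chi,\varphi\in C_c^\infty(\RR)$, $\chi=1$ on $[0,1]$ and $\varphi(0)\neq\varphi(1)$. This function lies in the domain of $A'$, and $(A'f)(H(s,y))=\chi'(s)\varphi(y)$. So $\|A'f\|_*=0$, whereas $\Delta_{[0,1]}f\neq0$. This proves (b).
\end{proof}

Theorems \ref{core} and \ref{sharp} together characterize the moduli for which the core property is automatic.

\begin{corollary}
A modulus $\omega$ is an Osgood modulus if and only if, in every dimension, $C_c^\infty$ is a core for each Feller generator that extends an operator satisfying \Co{} and {\rm(G)}.
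\end{corollary}

\begin{remark}
(a) The bound on $M$ in \Co{} is sharp on its own, by an example of the type given in \cite{WY}. Let $d\geq3$, let $\omega$ violate Osgood's condition, and let $A=\frac12\sigma^2\Delta$ with $\sigma^2(x)=\min\{|x|\omega(|x|),1\}$. Since $\sqrt{r\omega(r)}$ is concave, \Co{} holds with $F=0$. The family $m_t=\delta_0$ solves the forward equation. On the other hand, a Brownian motion $W$ started at $0$ satisfies $E\int_0^t\sigma^{-2}(W_s)\,ds\leq t+C\int_0^1dr/\omega(r)<\infty$. A time change of $W$ therefore gives a second solution.

(b) Condition (G) cannot be omitted from Theorem \ref{main}. For $A=-x^3\partial_x$, the measures $m_0=0$ and $m_t=\delta_{1/\sqrt{2t}}$, $t>0$, satisfy \eqref{forward}.

(c) These statements concern the whole class defined by a modulus. Special structure can permit rougher coefficients. In dimension one, for example, pathwise uniqueness holds for diffusion coefficients that are only H\"older continuous of order $1/2$. Our results do not cover that setting.
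\end{remark}

\end{document}
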